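\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{SCALE-FREE TRANSITION IN AN EVOLVING LOCAL-WORLD NETWORK MODEL WITH TUNABLE CLUSTERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Wang, Zhang, Tang and Xiu, each step uses a random local world of $M$ nodes. With probability $p$ a new node links preferentially to $m$ of them. With probability $q=1-p$, preferentially chosen members introduce pairs of their neighbors. Continuum theory predicted the degree exponent $\gamma=3$ and the clustering coefficient $c(k)\approx2q/k$. We prove that both predictions fail at large degrees, and that the model has a transition. For small $q$ the transition occurs, up to a constant factor, at $M_c=q^me^{1/(2q)}$. Below it the degree tail is at most stretched exponential. Above it the tail lies between two power laws with $1/(\gamma-1)=qb+O(q^2)$, where $b>0$ solves $b=1-e^{-\lambda b}$ and $\lambda=2q\ln(M/q^m)$. In this phase nodes of large degree $k$ have clustering at least $(2-o(1))/k$.
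\end{abstract}

\section{Introduction}

Social, biological and technological networks often combine a heavy-tailed degree distribution, $p(k)\sim k^{-\gamma}$, with a large number of triangles. The model of Watts and Strogatz \cite{WS} accounts for the triangles, and that of Barab\'asi and Albert (BA) \cite{BA} for the degrees. A common way to obtain both is triadic closure, in which two nodes with a mutual neighbor become linked.

Davidsen {\it et al} \cite{DEB}, Holme and Kim \cite{HK} and V\'azquez \cite{V} built models on this rule, and V\'azquez stressed that closure can itself imitate preferential attachment. Szab\'o {\it et al} \cite{SAK} derived $c(k)\sim k^{-1}$ from rate equations. Proofs came later. Ostroumova {\it et al} \cite{ORS} and Krot and Ostroumova Prokhorenkova \cite{KO} treated a class with tunable exponent and clustering, Oliveira {\it et al} \cite{OlRS} the Holme--Kim model, and Dey {\it et al} \cite{DMMT} duplication--divergence graphs. In these works the rate at which a node gains edges is essentially determined by its own degree. The problem is harder when this rate depends on the degrees of the neighbors, as in the random friend tree \cite{RFT}.

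A second line of work restricts attachment to a random sample of $M$ nodes, the local world of Li and Chen \cite{LC}. For fixed $M$, simulations and mean-field calculations give a power law with an exponential cutoff \cite{MBSA,SZ,CGL}, and a crossover as $M$ increases \cite{FY}. Zhang {\it et al} \cite{ZRWZG} added a Holme--Kim step and obtained power laws by mean-field theory.

The closest earlier work is that of Wang, Zhang, Tang and Xiu \cite{W}, who combined a local world with closure between existing nodes. They obtained $\gamma=3$ and, for an infinite network, $c(k)\approx2(1-p)/k$, independently of $M$. Their calculation replaces the total degree of a local world by $M\langle k\rangle$, which fails when the world contains a node of very large degree. We analyze their model without this approximation. Hubs then owe almost all their edges to closure, and a power law survives only if this mechanism is supercritical. To our knowledge, the resulting threshold and exponent have not been found before, even heuristically.

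Sec.~2 defines the models. Sec.~3 states and proves the results, first for the degree distribution and then for the clustering coefficient. Sec.~4 concludes.

\section{Models}

\subsection{The Barab\'asi--Albert and Li--Chen models}

In the BA model each new node links to $m$ old nodes, chosen with probabilities proportional to their degrees, and $\gamma=3$. In the Li--Chen model the choice is made within a uniform sample of $M$ nodes.

\subsection{The local-world model with triadic closure}

Fix $m\ge1$, $M\ge\max(m,2)$ and $0<p<1$, and put $q=1-p$.

$(i)$ {\it Initial condition}: Take a simple graph with at least $M$ nodes and minimum degree at least $m$. At each step draw a new uniform set of $M$ nodes, the local world.

$(ii)$ {\it Growth}: With probability $p$, join a new node to $m$ members of the local world. They are drawn successively without replacement, with probabilities proportional to degree.

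$(iii)$ {\it Closure}: With probability $q$, make $m$ attempts, independent given the current graph and the local world. An attempt chooses a center in the local world with probability proportional to degree, and joins a uniform pair of its neighbors.

Ref.~\cite{W} does not specify how repeated edges are handled. We keep the graph simple: an attempt adds nothing if the pair is already linked or the center has only one neighbor.

Let $N_t$ be the number of nodes and $k_v$ the degree of $v$ at time $t$. We start the clock at a time $t_0$ so large that $N_t\le t$ and $\sum_vk_v\le2mt$ always hold. The birth time of $u$ is $t_u$, with $t_u=t_0$ for initial nodes. Since $N_t\sim pt$, the cumulative degree distribution is described by
\[
P_t(k)=t^{-1}\,\E\,\#\{v:k_v\ge k\}.
\]
An exponent $\gamma$ corresponds to $P_t(k)\approx k^{1-\gamma}$.

\section{Analytical Results}

Positive constants $c,C,C_1,\dots$ and those in $O(\cdot)$ depend only on $m$. Constants $c',C'$ may also depend on $p$, $M$, the initial graph and a fixed exponent, but never on $t$, $k$ or the node. Unnumbered constants may change from line to line.

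The first theorem concerns arbitrary $p$.

\begin{theorem}\label{T1}
(a) For every $M$ and $1\le n<p/(2q)$, we have $P_t(k)\le C'k^{-n}$ for all $t,k$.

(b) For every $p\in(0,1)$ there are $M_0$ and $n_0$, depending only on $p$ and $m$, such that $\liminf_{t}P_t(k)\ge c'k^{-n_0}$ for all $k$ whenever $M\ge M_0$.
\end{theorem}

Thus $\gamma=3$ is impossible for $p>4/5$. At the value $p=0.97$ used in Ref.~\cite{W}, the tail is $O_{}(k^{-16})$ with a constant $C'$, rather than of order $k^{-2}$.

For the main result put
\[
M_c=q^me^{1/(2q)},\qquad \lambda=2q\ln(M/q^m)=1+2q\ln(M/M_c).
\]
Let $b$ be the largest root of $b=1-e^{-\lambda b}$. It is positive exactly when $M>M_c$.

\begin{theorem}\label{T2}
There are $q_0,c,C,C_1>0$, depending only on $m$, such that the following holds for all $q\le q_0$ and all $M$, with $\beta_\pm=qb\pm C_1q^2$.

(a) If $M\le M_c/C$, then $P_t(k)\le C'e^{-c'\sqrt k}$ for all $t,k$.

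(b) For all $t,k$ we have $P_t(k)\le C'k^{-1/\beta_+}$. If $M\ge CM_c$, then $\beta_->0$ and
\[
P_t(k)\ge c'k^{-1/\beta_-}\qquad\text{for }1\le k\le c't^{\beta_-}.
\]

(c) If $M\ge e^{1/(8q)}$ and $t$ is large, then $ck^{-2/p}\le P_t(k)\le Cq^{-1}k^{-2+Cq}$ for $m\le k\le M$.
\end{theorem}

So an exponent close to $3$ describes the degrees up to $M$, while the tail follows a different law.

The following heuristic explains $\lambda$ and is not used in the proofs. Measure time by $\ln t$. A neighbor $v$ of a hub brings it new neighbors at rate $q$ while $k_v\ll M$, which lasts for a time $2\ln M$. It brings another $2qm\ln(1/q)$ while $k_v$ grows from $M$ to $M/q$. After that, the nodes it introduces are mostly too old to continue the process. The neighbors of the hub therefore resemble a branching process with mean $\lambda$ and growth rate $qb$. Such Malthusian equations are familiar from preferential attachment trees \cite{RTV}. Here the individuals are dependent, so we use Lyapunov functions instead.

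We write $\E_t$ for expectation given the history up to time $t$, $\Delta$ for the increment in the next step, $v\sim u$ for adjacency, and $L=\ln M$. A property of the history holds {\it typically} if it fails at time $t$ with probability at most $C'e^{-c't}$. For example, typically $N_t\ge(p-\varepsilon)t$ for fixed $\varepsilon>0$. When following a node we condition on its birth, which multiplies such probabilities by at most $1/p$. In everything that concerns Theorem~\ref{T2}, $q$ is small in terms of $m$.

\subsection{Selection probabilities}

Given the graph, let $\rho_v$ be the probability that a growth step attaches to $v$, and $\pi_v$ the probability that a given attempt has center $v$. Define
\[
r(k)=\frac{k}{2+k/M},\qquad \sigma(k)=\frac{k}{2+k/(mM)}.
\]
The ratio $\sigma/r$ is nondecreasing and lies in $[1,m]$.

\begin{lemma}\label{L1}
With $k=k_v$,
\[
\frac{r(k)}t\le\rho_v\le\frac{\min(mk,M)}{N_t},\qquad
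\frac{\sigma(k)}t\le m\pi_v\le\frac{\min(k,mM)}{N_t}.
\]
\end{lemma}

\begin{proof}
The local world contains $v$ with probability $M/N_t$. Given this, the total degree $S$ of its other members has mean at most $2mMt/N_t$. Given the world, $v$ is the center with probability $k/(k+S)$. It is attached to with probability at least $1-(1+k/S)^{-m}\ge mk/(mk+S)$. Jensen's inequality and $N_t\le t$ give the lower bounds. For the upper bounds, $k+S\ge mM$, and at each draw of a growth step the available nodes have total degree at least $m(M-m+1)\ge M$.
\end{proof}

\begin{lemma}\label{L2}
Let $q$ be small and $L\ge1/(8q)$. With $\kappa=1+Cq$, typically all nodes satisfy
\[
t\rho_v\le r_+(k_v),\qquad tm\pi_v\le\sigma_+(k_v),
\]
where $r_+(k)=\kappa\min(k/2,M)$ and $\sigma_+(k)=\kappa\min(k/2,mM)$.
\end{lemma}

\begin{proof}
We first show that nodes of large degree hold little of the total degree. Put $H=\sqrt M$, $g_j=(1-\ln j/\ln H)_+$ and $h(k)=\sum_{j=1}^kg_j\le\min(k,H)$. Then
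\[
h(k)-kg_{k+1}\le\frac1{\ln H}\ln\frac{(k+1)^k}{k!}\le\frac k{\ln H}\le16qk .
\]
Also $r(k)\ge pk/2$ for $k\le H$. Let $X_t=\sum_vh(k_v)$ and $\nu=p^2/2$. Growth steps alone give
\[
\E_t\Delta X\ge ph(m)+\frac\nu t\sum_vk_vg_{k_v+1}\ge a+\frac{\nu X_t}t,
\]
where $a=ph(m)-32mq\nu=m+O(q)$. Hence, with $x=a/(1-\nu)=2m+O(q)$, the process $(X_t-xt)/\prod_{j=t_0}^{t-1}(1+\nu/j)$ is a submartingale. Since $0\le\Delta X\le2m$, its martingale part has increments at most $C't^{-\nu}$. As $2\nu<1$, Azuma's inequality shows that typically $X_t\ge(x-q)t$.

Assume this and $N_t\ge(1-2q)t$, and condition on $v$ being in the local world. Let $S_h$ be the sum of $h$ over the degrees of the other members. Its mean $\mu$ is at least $2mM(1-Cq)$, and its variance is at most $H\mu$. By Chebyshev's inequality, $S_h<p\mu$ has probability at most $H/(q^2\mu)\le q$. Each draw and each attempt selects $v$ with probability at most $k_v/\max(M,S_h-mH)$. Therefore
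\[
\rho_v,\ m\pi_v\le\frac{M}{N_t}\,mk_v\Big(\frac{1+Cq}{2mM}+\frac qM\Big)\le\frac{\kappa k_v}{2t}.
\]
The remaining bounds follow from Lemma~\ref{L1}.
\end{proof}

An attempt centered at $w$ involves a given neighbor with probability at most $2/k_w$. Thus, under the bounds of Lemma~\ref{L2},
\begin{equation}\label{clos}
\text{closure steps contribute at most }\kappa qk_v/t\text{ to }\E_t\Delta k_v .
\end{equation}

\subsection{Moments}

\begin{lemma}\label{L3}
Let $Y_t\ge0$, $t\ge t_u$, be adapted, with $Y_{t_u}\le B$ and $\Delta Y=U-V$, where $0\le U,V\le B$ and $B\ge1$. Let $\alpha>0$ and $0<\eta\le1$. Suppose that
\[
\E_tU\le(1-\eta)\E_tV+(\alpha Y_t+B)/t
\]
except with probability at most $Be^{-t/B}$. For $n\ge1$ put $\theta=(1+\eta)n\alpha$ and $\Lambda=\max(B/\alpha,3nB^2/\eta)$. Then
\[
\E Y_t^n\le C_B\,e^\theta\Lambda^n(t/t_u)^\theta,
\]
where $C_B$ depends only on $B$.
\end{lemma}

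\begin{proof}
Let $F_t=(Y_t+\Lambda)^n$ and $z=B/\Lambda\le\eta/(3n)$. Then $(1+z)^n\le1+\eta$ and $(1-z)^n\ge(1-\eta)(1+z)^n$. By the mean value theorem,
\[
\Delta F\le n(Y_t+\Lambda)^{n-1}(1+z)^n\big(U-(1-\eta)V\big).
\]
So $\E_t\Delta F\le\theta F_t/t$ outside the exceptional event. Always $F_{t+1}\le\Lambda^ne^{(t+1)/(3B)}$, so the exceptional events add at most $C_B\Lambda^n$ in total. Now iterate from $F_{t_u}\le2\Lambda^n$.
\end{proof}

If every node $u$ has such a process $Y^{(u)}$, with the same parameters and $\theta<1$, then summing over birth times gives
\begin{equation}\label{sum}
t^{-1}\,\E\sum_u\big(Y^{(u)}_t\big)^n\le C_B\Lambda^n/(1-\theta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
By Lemma~\ref{L1}, $\E_t\Delta k_u\le(M+2qk_u)/N_t$. Apply Lemma~\ref{L3} with $Y=k_u$, $V=0$ and $\alpha=2q/(p-\varepsilon)$. For small $\varepsilon$ and $\eta$ we have $\theta<1$, and Eq.~(\ref{sum}) with Markov's inequality gives the claim.
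\end{proof}

The same application with $n=2$ gives, for all $p$ and $M$,
\begin{equation}\label{second}
\E k_u^2\le C'(t/t_u)^{5q/p}.
\end{equation}

\subsection{The characteristic equation}

Put $K=\lceil M/q\rceil$ and
\[
s_0(k)=\frac{2q\sigma(k)}k,\qquad
\delta(k)=q+\min\Big(\sqrt{k/M},\sqrt{M/k}\Big)+\sqrt{k/K}.
\]
Then $\sum_{k<K}(\delta(k)-q)/k=O(1)$. The bounds of Lemma~\ref{L2} satisfy $r_+=re^{O(\delta)}$ and $\sigma_+=\sigma e^{O(\delta)}$.

Let $\Gamma(x)=\int_0^\lambda e^{-xy}dy$. We use three elementary facts:
\begin{equation}\label{gamma}
\Gamma(b)=\min(\lambda,1),\qquad b\ge1-1/\lambda,\qquad
\Gamma'\le-\tfrac1{22}\ \text{on }[0,2]\ \text{if }\lambda\ge\tfrac12 .
\end{equation}
The second follows from $1-e^{-z}\ge z/(1+z)$, and the third from restricting the integral to $[0,1/2]$.

The function $\phi$ below measures the discounted future contribution of a neighbor of degree $k$.

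\begin{lemma}\label{L4}
Let $0\le\beta\le2q$. For $m\le k<K$ let $R=re^{O(\delta)}$ and $s=s_0e^{O(\delta)}$, with $s$ nonincreasing. Define $\phi(k)=0$ for $k\ge K$ and
\begin{equation}\label{phi}
R(k)\big(\phi(k)-\phi(k+1)\big)+\beta\phi(k)=s(k),\qquad m\le k<K.
\end{equation}
Then $0\le\phi(k)-\phi(k+1)\le s(k)/R(k)$, and
\[
\phi(m)=(1+O(q))\,\Gamma(\beta/q)+O(q).
\]
\end{lemma}

\begin{proof}
We have $\phi(k)-\phi(k+1)=(s(k)-\beta\phi(k+1))/(R(k)+\beta)$. Backward induction shows that this is nonnegative and that $0\le\beta\phi(k)\le s(k)$, which gives the first claim. Solving Eq.~(\ref{phi}),
\[
\phi(m)=\sum_{j=m}^{K-1}\frac{s(j)}{R(j)}\prod_{i=m}^j\Big(1+\frac\beta{R(i)}\Big)^{-1}.
\]
The ratio $s(j)/R(j)$ is $(2q/j)e^{O(\delta(j))}$ for $j\le M$, and $(2qm/j)e^{O(\delta(j))}$ for $j>M$. Since $1/R(i)=(2/i+1/M)(1+O(\delta(i)))$, the logarithm of the product is $-2\beta(1+O(q))\ln j+O(q+j/K)$.

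Put $\ell=\ln(1/q)$. Comparing sums with integrals, $\phi(m)$ lies between two expressions of the form
\[
(1+O(q))\,2q\Big(\int_0^Le^{-2\beta'z}dz+m\int_L^{L+\ell}e^{-2\beta'z}dz\Big)+O(q),
\]
with $\beta'=\beta(1+O(q))$. Replacing $m\int_L^{L+\ell}$ by $\int_L^{L+m\ell}$ changes this by $O(q\beta\ell^2)=O(q)$. As $2q(L+m\ell)=\lambda$, we obtain $(1+O(q))\Gamma(\beta'/q)+O(q)$. Finally $\Gamma(x)$ decreases and $x\Gamma(x)$ increases, so $\Gamma(\beta'/q)=(1+O(q))\Gamma(\beta/q)$.
\end{proof}

\subsection{Upper bounds on the degree distribution}

A neighbor of degree above $K$ still makes introductions, and $\sum_ks_0(k)/r(k)$ diverges. We control these introductions by a weight that also records the degrees of second neighbors.

\begin{lemma}\label{L5}
Let $\beta\ge0$, with $\beta\ge q/2$ if $\lambda>2$. There are a nonincreasing function $\psi(k)\ge k^{-1/2}$, equal to $1$ for $k\le K$, and node weights $T(v)$ with $\psi(k_v)\le T(v)\le C\psi(k_v)$, such that the following holds. No weight ever increases, the total decrease of all weights in a step is at most $C$, and for $k=k_v\ge K$,
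\begin{equation}\label{tail}
-pt\,\E_t\Delta T(v)+\beta T(v)\ge\frac M{2k^2}\sum_{w\sim v}\psi(k_w).
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda>2$, take $\psi=T=1$. The right side of Eq.~(\ref{tail}) is then at most $q/2$.

Let $\lambda\le2$. Write $\bar k=\max(k,K)$ and define
\[
\psi(k)=\sqrt{K/\bar k},\qquad J(l)=\sum_{i=1}^{l-1}\frac{\psi(i)}{r(i)},\qquad
\omega(k)=\sum_{j\ge k}\frac{\psi(j)}{\bar j}.
\]
Then $2\psi\le\omega\le4\psi$. Since $\ln K\le1+\lambda/(2q)\le2K/M$, for $l\ge K$ we have
\begin{equation}\label{J}
J(l)\le2(\ln K+3)+2\sqrt{Kl}/M\le Cl\psi(l)/M .
\end{equation}
With a constant $A_1$ to be chosen, put
\[
T(v)=A_1\omega(k)+\frac M{\bar k^2}\sum_{w\sim v}\big(J(\bar k)-J(k_w)\big)_+,\qquad k=k_v .
\]
The bounds on $T$ follow from Eq.~(\ref{J}). Now add the edges of a step one at a time.

{\it Case I: the edge is incident to $v$.} The sum acquires one new term. If $k\ge K$, each old term also grows by at most $\psi(k)/r(k)\le3\psi(k)/M$; if $k<K$, the old terms are unchanged. By Eq.~(\ref{J}), the second part of $T(v)$ grows by at most $C\psi(k)/\bar k$. The first part falls by $A_1\psi(k)/\bar k$. With $A_1=C+3$, the weight falls by at least $3\psi(k)/\bar k$.

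{\it Case II: the edge is not incident to $v$.} Each endpoint $w\sim v$ with $k_w<\bar k$ lowers $T(v)$ by $M\bar k^{-2}\psi(k_w)/r(k_w)$, and nothing else changes. Summed over the neighbors $v$ of $w$, this is at most $(2M+k_w)/\max(K,k_w)^2\le3$. So the total decrease in a step is bounded.

In a growth step, add the edge at $v$ last, if there is one. For $k\ge K$ the two cases and Lemma~\ref{L1} give
\[
-t\,\E_t\Delta T(v)\ge\frac{pM}{k^2}\Big(k\psi(k)+\sum_{w\sim v,\ k_w<k}\psi(k_w)\Big)
\ge\frac{pM}{k^2}\sum_{w\sim v}\psi(k_w).
\]
Since $p^2\ge1/2$, Eq.~(\ref{tail}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a) and of the upper bound in (b)]
If $L<1/(8q)$, define $\sigma_+$ with $\kappa=3$. By Lemma~\ref{L1}, $tm\pi_v\le\sigma_+(k_v)$ then holds typically in this case too. Let $\phi$ solve Eq.~(\ref{phi}) with $R=p^2r$ and $s(k)=2q\sigma_+(k)/k$, where
\[
\beta=0\ \text{ if }\lambda\le1-C_2q,\qquad \beta=q(b+22C_2q)\ \text{ otherwise}.
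\]
By Eq.~(\ref{gamma}), $\Gamma(\beta/q)\le1-C_2q$, and $\beta\ge q/2$ if $\lambda>2$. For $L\ge1/(8q)$, Lemma~\ref{L4} gives $\phi(m)\le1-(C_2-C)q$. For smaller $L$, Lemma~\ref{L4} applied to $s/3$ gives $\phi(m)\le3\lambda+O(q)\le0.8$. So we can fix $C_2$ such that
\[
\Psi(v):=\phi(k_v)+24mq\,T(v)\le\psi(k_v)\le1 .
\]

Fix a node $u$ and let $Z=\sum_{v\sim u}\Psi(v)$. Write $\Delta Z=U-V$, where $U$ is the weight of the new neighbors and $V\ge0$ is the loss of weight of the old ones. Both are at most $C$. We work on the typical event. Growth steps contribute at most $2M/t$ to $\E_tU$. Attempts centered at a neighbor $v$ of degree $k\ge2$ contribute at most
\[
\frac{2q\sigma_+(k)}{tk(k-1)}\sum_{w\sim v,\ w\ne u}\psi(k_w).
\]
For $k<K$ this is at most $s(k)/t$. For $k\ge K$ it is at most $12mqMk^{-2}t^{-1}\sum_{w\sim v}\psi(k_w)$. In both cases it is at most $-p\,\E_t\Delta\Psi(v)+\beta\Psi(v)/t$. This follows from Eq.~(\ref{phi}) and Lemma~\ref{L1} in the first case, and from Eq.~(\ref{tail}) in the second. Summing over $v$,
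\[
\E_tU\le(1-q)\E_tV+(\beta Z+2M)/t .
\]
Moreover $\Psi(v)\ge q/k_v$ and $\sigma_+\le3mM$, so $\E_t\Delta k_u\le C'(1+Z)/t$ with $C'\ge1$. For $0<\zeta\le1$, Lemma~\ref{L3} therefore applies to $Y=Z+\zeta k_u$, with $\alpha=\beta+C'\zeta$, any $\eta\le q$, and $B$ independent of $\zeta$.

If $\beta>0$ and $1\le n<1/\beta$, choose $\zeta$ and $\eta$ so small that $\theta<1$. Eq.~(\ref{sum}) gives $P_t(k)\le C'k^{-n}$. This is the upper bound in (b), once $C_1>22C_2$.

If $\beta=0$, that is, if $M\le e^{-C_2/2}M_c$, take $\eta=q$ and choose $\zeta$ so that $\alpha=1/(4n)$. Then $\theta\le1/2$, and $\Lambda$ and $1/\zeta$ are at most $C'n$. Eq.~(\ref{sum}) gives $P_t(k)\le(C'n^2/k)^n$ for all $n\ge1$, with $C'$ independent of $n$. For large $k$ choose $n=\sqrt{k/(eC')}$. This proves (a), and hence the upper bound in (b) in this case as well.
\end{proof}

\subsection{Lower bounds on the degree distribution}

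Fix a node $u$. We follow some of its neighbors, called {\it marked}, and some candidates, called {\it heirs}. A new node that attaches to $u$ is marked. A new node that does not attach to $u$, and attaches to exactly one marked node $v$, becomes an heir of $v$. An heir $w$ of $v$ becomes marked, and ceases to be an heir, when an attempt centered at $v$ selects $\{u,w\}$. Every marked node is adjacent to $u$, whether or not that attempt added an edge.

Let $\phi,\chi,\xi$ be nonnegative and nonincreasing, with $\phi,\xi\le1$, $\phi(m)\ge3/4$ and $\chi(k)\le1/k$ for $k\ge2$. Give a marked node $v$ the weight $W(v)=\phi(k_v)$, and an heir $w$ of $v$ the weight $W(w)=\chi(k_v)\xi(k_w)$.

\begin{lemma}\label{L6}
Let $0<\beta\le1$. Suppose that typically, for every $u$, all heirs $w$ and all marked nodes $v$ satisfy
\begin{align}
t\,\E_t\Delta W(w)&\ge\beta W(w),\label{heir}\\
t\,\E_t\Delta\phi(k_v)+p\,r(k_v)\chi(k_v+1)\xi(m)&\ge\beta\phi(k_v).\label{marked}
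\end{align}
Then $P_t(k)\ge c'k^{-(1+5q/p)/\beta}$ for each $k$ and all large $t$. If $5q<p$, this holds whenever $1\le k\le c't^\beta$.
\end{lemma}

\begin{proof}
The total weight $Z$ is at most $2k_u$. A new node attaches to $u$ with probability at least $p/(3t)$. Two given nodes both lie in the local world with probability at most $(M/N_t)^2$. So a marked node $v$ acquires an heir with probability at least $pr(k_v)/t-k_u(M/N_t)^2$. Hence typically
\[
t\,\E_t\Delta Z\ge\beta Z+p/4-C'k_u^2/t .
\]
Take expectations, using $0\le Z\le2t$ on the exceptional event. By Eq.~(\ref{second}), $t\,\E\Delta Z\ge\beta\,\E Z+p/8$, provided that $t/t_u$ is bounded and $t_u$ is large in terms of that bound. If $5q<p$, then $\E k_u^2/t\le C'/t_u$, and it suffices that $t_u\ge C'$.

Iteration gives $\E Z\ge\frac p{8\beta}((t/t_u)^\beta-1)$. Thus $\E k_u\ge c'(t/t_u)^\beta$ for $t\ge2t_u$. By the Paley--Zygmund inequality and Eq.~(\ref{second}), $k_u\ge\frac12\E k_u$ with probability at least $c'(t/t_u)^{-5q/p}$. Take $y=C'k^{1/\beta}$ with $C'$ large, and sum over birth times in $[t/(2y),t/y]$. This gives $P_t(k)\ge c'y^{-1-5q/p}$.
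\end{proof}

To verify Eq.~(\ref{heir}), let $w$ be an heir of $v$. Let $k,l$ be the degrees of $v,w$, and $k',l'$ their values one step later. Since $l'\le l+m$,
\begin{equation}\label{dW}
\begin{split}
\Delta W(w)\ge{}&\mathbf 1_{\{w\text{ becomes marked}\}}\big(\phi(l+m)-\chi(k)\xi(l)\big)\\
&-\big(\chi(k)-\chi(k')\big)\xi(l)-\chi(k)\big(\xi(l)-\xi(l')\big).
\end{split}
\end{equation}
Heirs of weight zero satisfy Eq.~(\ref{heir}) trivially, and Eq.~(\ref{marked}) is trivial when $\phi(k_v)=0$.

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
By Lemma~\ref{L1}, typically $\E_t\Delta k_v\le Dk_v/t$ for all $v$, where $D=2(m+2)/p$. Put
\[
\phi(k)=\Big(1-\frac{2\ln k}L\Big)_+,\qquad
\chi(k)=\varepsilon\Big(\frac1k-\frac1M\Big)_+,\qquad \xi(l)=\mathbf 1_{\{l=m\}},
\]
with $\varepsilon=q/[3m(D(m+1)+1)]$, and let $\beta=p\varepsilon/24$. Take $M\ge16$ so large that $\phi(2m)\ge3/4$ and $2D/L\le\beta$.

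An heir of positive weight has $l=m$ and $k<M$. The first attempt of a step marks it with probability at least $2q/(3mkt)$, and the gain in Eq.~(\ref{dW}) is then at least $1/2$. The expected losses are at most $(m+1)D\varepsilon/(kt)$, and $\beta W\le\varepsilon/k$. This gives Eq.~(\ref{heir}). For $k_v<\sqrt M$, the first term of Eq.~(\ref{marked}) is at least $-2D/L$, and the second is at least $p\varepsilon/12=2\beta$. Lemma~\ref{L6} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T2}(b)]
Here $M\ge M_c$, so $L\ge1/(8q)$ and $M\ge1/q$. We work under the bounds of Lemma~\ref{L2}.

{\it Choice of $\chi$.} With $A_2=2+4m(8m+2)$, define for $k\ge2$
\[
d(k)=\frac{(1-3mq)\,2q\sigma(k)}{k(k-1)\,(r_+(k)+A_2qk)},\qquad \chi(k)=\sum_{j\ge k}d(j).
\]
The function $d$ is decreasing. Since $\sigma/r_+\in[1/4,m]$ and $k/r_+(k)$ is nondecreasing,
\begin{equation}\label{chi}
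\chi(k)\le\frac{2mq}{k-1},\qquad \chi(k)\le4mk\,d(k).
\end{equation}
Furthermore,
\[
r(k)\chi(k+1)=(1-3mq)\frac{2q\,r(k)}k\sum_{j>k}\frac k{j(j-1)}\cdot\frac{\sigma(j)}{r_+(j)+A_2qj}.
\]
The numbers $k/(j(j-1))$ form a probability distribution on $j>k$, under which $\sqrt{j/k}$ has bounded mean. For all $j>k$ we have $r_+(j)+A_2qj\le r(j)e^{C\delta(j)}$ and $\delta(j)\le\sqrt{j/k}\,\delta(k)$. Since $\sigma/r$ is nondecreasing, Jensen's inequality gives
\begin{equation}\label{gain}
r(k)\chi(k+1)\ge s_0(k)e^{-C\delta(k)}.
\end{equation}

{\it Choice of $\phi$ and $\xi$.} For $m\le k<K$ let
\[
s(k)=\frac{q\exp\big(-A_3q-A_3\sqrt{k/K}\big)}{1+A_3\sqrt{k/M}+k/(2mM)} .
\]
This function is decreasing. Note that $s_0(k)=q/(1+x/(2m))$ with $x=k/M$, and that $\sqrt x/(1+x/(2m))$ is of order $\min(\sqrt x,1/\sqrt x)$. Hence $s=s_0e^{O(\delta)}$ for fixed $A_3$, and $s\le s_0e^{-C\delta}$ for any prescribed $C$ once $A_3$ is large. Also $qk/r_+(k)=O(\delta(k))$ for $k<K$. By Eq.~(\ref{gain}) we can thus fix $A_3$, depending only on $m$, so that
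\begin{equation}\label{source}
s(k)\Big(1+\frac{2qk}{r_+(k)}\Big)\le p(1-4mq)\,r(k)\chi(k+1),\qquad m\le k<K .
\end{equation}

Put $\beta=q(b-22C_3q)$. By Eq.~(\ref{gamma}), $b/q$ exceeds any prescribed constant if $M\ge CM_c$ with $C$ large and $q$ small. So we may assume $\beta>0$ and $\beta_->0$, and then $\Gamma(\beta/q)\ge1+C_3q$. For large $C_3$, Lemma~\ref{L4} shows that the solution of Eq.~(\ref{phi}) with $R=r_+$ is at least $1$ at $m$. Divide the solution by its value at $m$, and call the result $\phi$. Then $\phi(m)=1$, and for $k<K$,
\begin{equation}\label{phi2}
\begin{gathered}
r_+(k)\big(\phi(k)-\phi(k+1)\big)+\beta\phi(k)\le s(k),\\
0\le\phi(k)-\phi(k+1)\le s(k)/r_+(k)\le2mq/k .
\end{gathered}
\end{equation}
Let $\xi(l)=(2\phi(l+m)-1)_+$. Then $\xi(l)\le\phi(l+m)$, $\xi(m)\ge1-4mq$ and $\xi(l)-\xi(l+1)\le4mq/l$. Moreover $\xi(l)>0$ implies $\phi(l+m)>1/2$.

{\it Marked nodes.} Let $k=k_v<K$. Since $s/r_+$ is decreasing, Eqs.~(\ref{clos}) and (\ref{phi2}) give
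\[
-t\,\E_t\Delta\phi(k_v)+\beta\phi(k)\le s(k)+2qk\,s(k)/r_+(k).
\]
Together with Eq.~(\ref{source}), this proves Eq.~(\ref{marked}).

{\it Heirs.} Let $\xi(l)>0$. Given the local world, each attempt marks $w$ with the same probability $z\le2/(mM)$. So some attempt does so with probability at least $mz(1-1/M)\ge mz(1-q)$. By Lemma~\ref{L1}, the step marks $w$ with probability at least $2q(1-q)\sigma(k)/(k(k-1)t)$. The gain in Eq.~(\ref{dW}) is at least $(1-2mq)\phi(l+m)$. Hence the expected gain is at least
\[
\phi(l+m)\,(r_+(k)+A_2qk)\,d(k)/t .
\]
By Eq.~(\ref{clos}), the first loss has mean at most $\phi(l+m)(r_+(k)+2qk)d(k)/t$. Since $\E_t(l'-l)\le l/t$, the second has mean at most $4mq\chi(k)/t\le8mq\chi(k)\phi(l+m)/t$. Finally, $\beta W(w)\le2q\chi(k)\phi(l+m)$. Eq.~(\ref{chi}) and the value of $A_2$ now give Eq.~(\ref{heir}).

Lemma~\ref{L6} applies, and $\beta/(1+5q/p)\ge qb-C_1q^2$ for $C_1\ge22C_3+10$.
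\end{proof}

\subsection{Degrees below the size of the local world}

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
Let $n_k(t)=tP_t(k)$. By Lemma~\ref{L1},
\[
n_{k+1}(t+1)\ge n_{k+1}(t)+pr(k)\big(n_k(t)-n_{k+1}(t)\big)/t .
\]
Comparison with the linear recursion gives
\[
\liminf_tP_t(k+1)\ge\Big(1+\frac1{pr(k)}\Big)^{-1}\liminf_tP_t(k).
\]
Since $P_t(m)\to p$ and $\sum_{j<k}1/r(j)\le2\ln k+3$ for $k\le M$, the lower bound follows.

By Lemma~\ref{L2} and Eq.~(\ref{clos}), typically $\E_t\Delta k_v\le\alpha k_v/t$ with $\alpha=\kappa(1/2+q)$. Put $n=p/\alpha=2-O(q)$, so that $1\le n\le2$, and let $Q_t=\sum_vk_v^n$. For $0\le i\le m$ we have $(k+i)^n-k^n\le ni(k^{n-1}+m)$. Hence typically $\E_t\Delta Q\le pQ_t/t+C$, while always $\Delta Q\le Ct$. It follows that $\limsup_t\E Q_t/t\le C/q$, and Markov's inequality gives the upper bound.
\end{proof}

\subsection{The clustering coefficient}

Let $e_u$ be the number of edges among the neighbors of $u$, and $c_u=2e_u/(k_u(k_u-1))$.

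\begin{theorem}\label{T3}
Suppose that $M\ge M_0$ as in Theorem~\ref{T1}(b), or that $q\le q_0$ and $M\ge CM_c$ as in Theorem~\ref{T2}(b). Then for all large $k$,
\[
\liminf_{t\to\infty}\frac{\E\sum_{u:\,k_u\ge k}k_uc_u}{\E\,\#\{u:k_u\ge k\}}\ \ge\ 2-\frac{C'\ln k}k .
\]
\end{theorem}

\begin{proof}
Let $I_u$ count the steps at which $u$ belongs to the local world. Typically $\E_t\Delta I_u\le2M/(pt)$. Apply Lemma~\ref{L3} with $\alpha=1/(4n)$ and $\eta=1$. Eq.~(\ref{sum}), optimized over $n$, gives
\[
t^{-1}\,\E\,\#\{u:I_u\ge j\}\le C'e^{-c'j}.
\]
On the other hand, $\liminf_tP_t(k)$ is bounded below by a constant times a power of $k$. So for a large $C'$ and all large $t$, the nodes with $I_u>C'\ln k$ account for at most a fraction $1/k$ of the denominator.

After its birth, $u$ gains edges in two ways.

{\it Case I: a new node attaches to $u$.} This happens at most $I_u$ times.

{\it Case II: a neighbor $v$ introduces $u$ to a node $w$.} The old edge $vw$ then joins two neighbors of $u$ for the first time. Different new neighbors give different edges.

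Since the initial degree of $u$ is at most $t_0$, we get $e_u\ge k_u-t_0-I_u$. Thus $k_uc_u\ge2-C'\ln k/k$ for all remaining nodes with $k_u\ge k$.
\end{proof}

The lower bound exceeds the value $2q$ of Ref.~\cite{W} by the factor $1/q$. The closure term of the rate equation there counts only the attempts centered at $u$. There are at most $mI_u$ of these, which is negligible for a hub compared with Case II.

\section{Conclusions}

The degree tail of the local-world model with triadic closure depends on the size of the local world. For every $p$, a sufficiently large world gives a tail bounded below by a power law. For small $q=1-p$, power-law behavior sets in when $M$ is of order $q^me^{1/(2q)}$, and its exponent is determined by $b=1-e^{-\lambda b}$ up to an error $O(q^2)$ in $1/(\gamma-1)$. In the scale-free phase, no choice of $p$ brings the clustering of hubs below $(2-o(1))/k$.

Several questions remain open. We have bounded the expected degree distribution, but have not shown that it converges or has one exact exponent. For the clustering we have only a lower bound. The window $M_c/C<M<CM_c$ is undecided. We have not computed the constants in Theorem~\ref{T2}, so it does not tell on which side of the transition the parameters $p=0.97$, $M=20$, $m=3$ of Ref.~\cite{W} lie. Theorem~\ref{T1}(a) excludes every exponent $\gamma\le17$ there.

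\begin{thebibliography}{99}
\bibitem{WS} D. J. Watts and S. H. Strogatz, {\it Nature} {\bf 393}, 440 (1998).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, {\it Science} {\bf 286}, 509 (1999).
\bibitem{DEB} J. Davidsen, H. Ebel and S. Bornholdt, {\it Phys. Rev. Lett.} {\bf 88}, 128701 (2002).
\bibitem{HK} P. Holme and B. J. Kim, {\it Phys. Rev. E} {\bf 65}, 026107 (2002).
\bibitem{V} A. V\'azquez, {\it Phys. Rev. E} {\bf 67}, 056104 (2003).
\bibitem{SAK} G. Szab\'o, M. Alava and J. Kert\'esz, {\it Phys. Rev. E} {\bf 67}, 056102 (2003).
\bibitem{ORS} L. Ostroumova, A. Ryabchenko and E. Samosvat, arXiv:1205.3015.
\bibitem{KO} A. Krot and L. Ostroumova Prokhorenkova, arXiv:1507.07771.
\bibitem{OlRS} R. I. Oliveira, R. B. Ribeiro and R. Sanchis, arXiv:1610.03817.
\bibitem{DMMT} P. S. Dey, N. Maitra, J. M. Manthripragada and G. Terlov, arXiv:2611.00123.
\bibitem{RFT} L. Addario-Berry, S. Briend, L. Devroye, S. Donderwinkel, C. Kerriou and G. Lugosi, arXiv:2403.20185.
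\bibitem{LC} X. Li and G. Chen, {\it Physica A} {\bf 328}, 274 (2003).
\bibitem{MBSA} S. Mossa, M. Barth\'el\'emy, H. E. Stanley and L. A. N. Amaral, {\it Phys. Rev. Lett.} {\bf 88}, 138701 (2002).
\bibitem{SZ} H. \v{S}tefan\v{c}i\'c and V. Zlati\'c, arXiv:cond-mat/0404495.
\bibitem{CGL} T. Carletti, F. Gargiulo and R. Lambiotte, arXiv:1409.1013.
\bibitem{FY} S. Furuya and K. Yakubo, {\it Physica A} {\bf 389}, 5878 (2010).
\bibitem{ZRWZG} Z. Zhang, L. Rong, B. Wang, S. Zhou and J. Guan, arXiv:cond-mat/0505589.
\bibitem{W} B. Wang, Z. Zhang, H. Tang and Z. Xiu, {\it Int. J. Mod. Phys. B} {\bf 19}, 3951 (2005); arXiv:cond-mat/0509022.
\bibitem{RTV} A. Rudas, B. T\'oth and B. Valk\'o, {\it Random Struct. Algorithms} {\bf 31}, 186 (2007).
\end{thebibliography}

\end{document}
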